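# Smoothness of $G$-valued Fontaine–Laffaille deformation rings via a normal form for Wach modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booher and Levin proved that crystalline deformation rings valued in a split reductive group are formally smooth in the Fontaine–Laffaille range. We give a short proof, under weaker hypotheses. The main step shows that, in a suitable basis, Frobenius on the Wach module is a constant element of $G$ times $q^\mu$. This embeds the deformation ring in a power series ring, and one first-order computation finishes the proof.

## 1. Introduction

Let $K/\mathbf Q_p$ be unramified of degree $f$, with ring of integers $W$ and absolute Galois group $\Gamma_K$. Let $L/\mathbf Q_p$ be a finite extension containing a copy of $K$, with ring of integers $\mathcal O$ and residue field $\mathbf F$. We write $L',\mathcal O',\mathbf F'$ for a finite extension of $L$, its integers and its residue field.

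Let $G$ be a split connected reductive group over $\mathcal O$, with split maximal torus $T$ and Lie algebra $\mathfrak g$. Let $\mu=(\mu_\sigma)$ be a tuple of dominant cocharacters, indexed by the embeddings $\sigma:W\to\mathcal O$. Let $P_\sigma$ be the parabolic subgroup whose $A$-points are the $g$ with $\mu_\sigma(t)g\mu_\sigma(t)^{-1}\in G(A[t])$. Put

$$P=\prod_\sigma P_\sigma,\qquad h=h_\mu=\max_{\sigma,\alpha}\langle\mu_\sigma,\alpha\rangle,\qquad d=\dim G+\sum_\sigma\dim G/P_\sigma .$$

Here $\alpha$ runs over the roots, $h=0$ if there are none, and dimensions are relative to $\mathcal O$.

Fix a continuous $\bar\rho:\Gamma_K\to G(\mathbf F)$. Let $R^\square$ be its framed deformation ring, and let $R^\mu$ be the crystalline quotient of Hodge type $\mu$.

**Theorem 1.** *Suppose that $R^\mu\neq0$ and that one of the following holds:*

*(i) $h<p-1$ and $\#\pi_1(G^{\rm der})$ is prime to $p^f-1$ (for example, $G^{\rm der}$ is simply connected);*

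*(ii) $h<(p-1)/2$.*

*Then $R^\mu\cong\mathcal O[[t_1,\dots,t_d]]$.*

### Previous results

For $\mathrm{GL}_n$, smoothness comes from Fontaine–Laffaille theory [FL; CHT, §2.4]. Patrikis and Booher treated symplectic and orthogonal groups with regular weights in a smaller range (see [Bo]).

The general result is due to Booher and Levin [BL, Theorem A]. It is Theorem 1 with three further hypotheses:

- $p\nmid\#\pi_1(G^{\rm ad})$;
- $\bar\rho$ comes from a $G$-Kisin module of shape exactly $\mu$;
- in case (i), $G^{\rm der}$ is simply connected.

Their proof is the only one I know in this generality. It uses the Kisin resolution, mixed characteristic Schubert varieties, a $p$-adic approximation of the monodromy condition, bounds on tangent spaces of Schubert varieties, and $(\varphi,\widehat\Gamma)$-modules.

Later work extends the Breuil–Kisin method. Bartlett [Bar] and Pham–Yin [PY] relate crystalline loci to degenerations of products of flag varieties, allowing ramification and larger weights. Bhatt–Gee–Kisin [BGK] use prismatic methods to constrain the shape of the reduction of a crystalline Breuil–Kisin module. In our range their constraint forces the shape to be $\mu$, so I claim no novelty for dropping the second hypothesis.

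### What is new

The main contribution is the proof, which uses none of the five tools of [BL] just listed and no prismatic theory. Integral $p$-adic Hodge theory enters only through the classical Wach–Berger theorem, which involves no group $G$, no families and no bound on the weights. The key step, Proposition 6, is linear algebra in characteristic zero. It replaces the monodromy estimates and the Schubert geometry of [BL, §§4–5].

The proof also removes the hypothesis on $\pi_1(G^{\rm ad})$ and weakens the one on $\pi_1(G^{\rm der})$. In §6 we confirm the failure of smoothness that [BL] expected in an example for $\mathrm{PGL}_2$.

Several ideas are borrowed.

- Constructing Galois representations from Frobenius matrices $aq^\mu$ is due to Wach [Wa] for $\mathrm{GL}_n$. Dorat [Do] studied its Tannakian properties.
- The use of purity in Proposition 3 follows [Ki] and [Le].
- Proposition 6 is a variant of the familiar fact that the fixed locus of loop rotation on the affine Grassmannian is a union of flag varieties. Compare [BL, §5] and [Bar].
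- The pole estimates in Proposition 7 and Lemma 8 adapt [BL, §6.1].

No result of [BL] is used.

### Standard inputs

Besides Fontaine's rings and the Wach–Berger theorem, recalled in §2, we use the following.

**(R)** [Bal, Theorems 4.0.12 and 5.1.5; see also BG, §3.3.] The ring $R^\mu$ is the reduced $\mathcal O$-flat quotient of $R^\square$ whose $\mathcal O'$-points, for all $\mathcal O'$, are the crystalline lifts of type $\mu$. If nonzero, it has Krull dimension $d+1$. In particular, an element of $R^\square$ vanishes in $R^\mu$ exactly when it vanishes at all these points, and forming $R^\mu$ commutes with enlarging $\mathcal O$.

**(T)** $G$-torsors correspond to exact tensor functors from $\mathrm{Rep}\,G$, the representations on finite free $\mathcal O$-modules, to vector bundles [Br]. A $G$-torsor on the punctured spectrum of a two-dimensional regular local ring extends to the whole spectrum [CS, Théorème 6.13].

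**(K)** For a finite field $F$, there is a homomorphism
$$\kappa:G(F((u)))\to\pi_1(G)=X_*(T)/(\text{coroot lattice})$$
that kills $G(F[[u]])$ and sends $\lambda(u)$ to the class of $\lambda$ [Ko, §7]. The torsion subgroup of $\pi_1(G)$ is $\pi_1(G^{\rm der})$.

We also use the Cartan and Iwasawa decompositions and Lang's theorem.

For $V\in\mathrm{Rep}\,G$ and $\rho:\Gamma_K\to G(\mathcal O')$, write $V_\rho$ for the Galois module $V\otimes\mathcal O'$. A crystalline $\rho$ has type $\mu$ if, for all $V$ and $\sigma$, the jumps of the Hodge filtration on the $\sigma$-eigenspace of $D_{\rm cris}(V_\rho[1/p])$ are the weights of $\mu_\sigma$ on $V$. The opposite sign convention gives the same theorem.

### The prime 2

If $p=2$, then $h=0$, so each $\mu_\sigma$ is central. Let $\psi:\Gamma_K\to W^\times$ be a Lubin–Tate character. Twisting by the central crystalline character $\prod_\sigma\mu_\sigma\circ\sigma\circ\psi^{\pm1}$ reduces us to $\mu=0$.

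Crystalline lifts of type $0$ are the unramified lifts. So $R^\mu$, if nonzero, is the completed local ring of $G$ at the image of Frobenius, and Theorem 1 holds.

**From now on $p$ is odd and $h\le p-2$.**

## 2. Wach modules in matrix form

This section translates standard theory into the notation we need.

### Rings

Let $\mathcal E^{\rm ur}$ be Fontaine's integral period ring [Fo], denoted $\mathbf A$ in [Be]. It is a complete discrete valuation ring with uniformizer $p$ and separably closed residue field $\Omega$. It has a Frobenius lift $\varphi$ and a commuting action of $\Gamma_K$, continuous for the weak topology. It contains $W[[\pi]]$, where
$$\varphi(1+\pi)=(1+\pi)^p,\qquad \tau(1+\pi)=(1+\pi)^{\chi(\tau)}\quad(\tau\in\Gamma_K)$$
and $\chi$ is the cyclotomic character.

Let $\Delta$ be the torsion subgroup of $\mathbf Z_p^\times$ and let $H=\chi^{-1}(\Delta)$. Fix $\gamma\in\Gamma_K$ with $\chi(\gamma)=1+p$. It topologically generates $\Gamma_K/H\cong\mathbf Z_p$. Put
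$$x=\frac1{p-1}\sum_{\delta\in\Delta}\delta^{-1}\big((1+\pi)^\delta-1\big),\qquad u=x^{p-1},\qquad q=\frac{\varphi(x)}{x}.$$

Then $x\equiv\pi\pmod{\pi^2}$, and $\delta\in\Delta$ multiplies $x$ by $\delta$. Hence $S:=W[[\pi]]^\Delta=W[[u]]$. The element $q\in\mathbf Z_p[[u]]$ is a unit multiple of $\varphi(\pi)/\pi$, and
$$q\equiv p\pmod u,\qquad q\equiv u\pmod p,\qquad \varphi(u)=uq^{p-1}.\tag{1}$$
In particular $S=W[[q]]$. We also have
$$\gamma(q)/q\equiv1\pmod u,\qquad \gamma(q)/q\equiv1+p\pmod q.\tag{2}$$

To see (2), put $w=\gamma(x)/x\in\mathbf Z_p[[u]]^\times$, so that $\gamma(q)/q=\varphi(w)/w$. We have $w\equiv1+p\pmod u$, hence $\varphi(w)\equiv1+p\pmod{uq}$. Finally $w\equiv1\pmod q$, because $\gamma(\pi)-\pi=(1+\pi)\varphi(\pi)$ is divisible by $xq$.

The ring $\mathcal E=(\mathcal E^{\rm ur})^H$ is the $p$-adic completion of $S[1/u]$. For a complete local Noetherian $\mathcal O$-algebra $(A,\mathfrak m)$ with finite residue field, put
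$$S_A=(W\otimes_{\mathbf Z_p}A)[[u]],\qquad \mathcal E_A=\varprojlim\mathcal E\otimes_{\mathbf Z_p}A/\mathfrak m^n,\qquad \mathcal E^{\rm ur}_A=\varprojlim\mathcal E^{\rm ur}\otimes_{\mathbf Z_p}A/\mathfrak m^n.$$
Then $S_A[1/q]\subset\mathcal E_A=(\mathcal E_A^{\rm ur})^H$ and $(\mathcal E_A^{\rm ur})^{\varphi=1}=A$.

Identify $W\otimes A$ with $\prod_\sigma A$ by $b\otimes a\mapsto(\sigma(\varphi^{-1}b)\,a)_\sigma$. Thus the factor $\sigma$ is the image under $\varphi$ of the $\sigma$-eigenspace. Put
$$q^\mu=(\mu_\sigma(q))_\sigma\in T(S_A[1/q]).$$
When $A=\mathcal O'$ we also use the ring
$$\widehat S=\prod_\sigma L'[[q]]\ \supset\ \prod_\sigma\mathcal O'[[q]]=S_{\mathcal O'}.$$
By (2), $\gamma$ acts on each factor of $\widehat S$.

For an ideal $I$ of $S_A$ or $\widehat S$, let $\mathcal K(I)$ be the group of points of $G$ over that ring which are congruent to $1$ modulo $I$. Put $\mathcal K=\mathcal K(uS_A)$.

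### Pairs

A *pair* $(\rho,U)$ over $A$ consists of a continuous $\rho:\Gamma_K\to G(A)$ and an element $U\in G(\mathcal E_A^{\rm ur})$ such that $\rho(\tau)\tau(U)=U$ for all $\tau\in H$. For $\mathrm{GL}_n$, the columns of $U$ form a basis of the $(\varphi,\Gamma)$-module of $\rho$. The *matrices* of the pair are
$$C=U^{-1}\varphi(U),\qquad B=U^{-1}\rho(\gamma)\gamma(U).$$
They lie in $G(\mathcal E_A)$ and satisfy
$$C\varphi(B)=B\gamma(C).\tag{3}$$

The other pairs with the same $\rho$ are the $(\rho,UY)$ with $Y\in G(\mathcal E_A)$. Their matrices are $Y^{-1}C\varphi(Y)$ and $Y^{-1}B\gamma(Y)$. The group $G(A)$ acts freely on pairs by $g\cdot(\rho,U)=(g\rho g^{-1},gU)$, without changing the matrices.

**Lemma 2.** *Let $C\in G(\mathcal E_A)$ and $B\in\mathcal K$ satisfy (3). Then pairs with matrices $C,B$ exist, and they form one $G(A)$-orbit.*

*Proof.* First solve $\varphi(U)=UC$. Modulo $\mathfrak m$, use Lang's theorem for $\mathrm{Res}_{(A/\mathfrak m)/\mathbf F_p}G$: the Lang map is étale and surjective, hence surjective on $\Omega$-points. A solution lifts from $A/\mathfrak m^n$ to $A/\mathfrak m^{n+1}$, because $G$ is smooth and $\varphi-1$ is surjective on $\Omega$. Two solutions differ on the left by a $\varphi$-invariant element, that is, by an element of $G(A)$.

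The group $\mathcal K\rtimes(\Gamma_K/H)$ is pro-$p$. So there is a unique continuous cocycle $\tau\mapsto B_\tau\in\mathcal K$ on $\Gamma_K/H$ with $B_\gamma=B$. By (3) and continuity, $C\varphi(B_\tau)=B_\tau\tau(C)$ for all $\tau$. Hence
$$\rho(\tau)=UB_\tau\,\tau(U)^{-1}$$
is $\varphi$-invariant. It defines a continuous homomorphism $\Gamma_K\to G(A)$, which is the only one making $(\rho,U)$ a pair with the given matrices. ∎

Call a pair a *Wach pair* if $C\in G(S_A[1/q])$ and $B\in\mathcal K$. Since $\gamma$ acts trivially modulo $u$, this property is preserved by $U\mapsto UY$ for $Y\in G(S_A)$.

### Crystalline representations

For a finite free $\mathbf Z_p$-representation $M$ of $\Gamma_K$, put $D(M)=(M\otimes\mathcal E^{\rm ur})^H$. This is an exact tensor functor, and $D(M)\otimes_{\mathcal E}\mathcal E^{\rm ur}=M\otimes\mathcal E^{\rm ur}$ [Fo].

A *Wach lattice* in $D(M)$ is the $S$-span of an $\mathcal E$-basis in which $\varphi$ has matrix in $\mathrm{GL}_n(S[1/q])$ and $\gamma$ has matrix in $1+u\,\mathrm M_n(S)$.

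**Wach–Berger theorem** [Be, II.1.1 and III.4.2–III.4.5]. *The representation $M[1/p]$ is crystalline if and only if $D(M)$ has a Wach lattice. This lattice $N(M)$ is unique and functorial, and $M\mapsto N(M)[1/p]$ is exact. With $N=N(M)[1/p]$, there is a functorial isomorphism of $\varphi$-modules $D_{\rm cris}(M[1/p])\cong N/uN$. Under it, $\mathrm{Fil}^i$ is the image of $\{y\in N:\varphi(y)\in q^iN\}$.*

Berger works over $W[[\pi]]$. The form above follows by taking $\Delta$-invariants: $\Delta$ has order prime to $p$ and acts trivially modulo $\pi$, so averaging a basis gives an invariant basis.

**Proposition 3.** *A representation $\rho:\Gamma_K\to G(\mathcal O')$ is crystalline if and only if it belongs to a Wach pair. In that case it has type $\mu$ if and only if $C\in G(\widehat S)\,q^\mu\,G(\widehat S)$.*

*Proof.* If $(\rho,U)$ is a Wach pair, then $U(V\otimes S_{\mathcal O'})$ is a Wach lattice in $D(V_\rho)$ for every $V$. So $\rho$ is crystalline.

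Conversely, let $\rho$ be crystalline and put $N_V=N(V_\rho)$. This module is free over $S$, so it has depth two and is projective over the regular ring $S_{\mathcal O'}$. By uniqueness of Wach lattices, $N_{V\otimes V'}=N_V\otimes_{S_{\mathcal O'}}N_{V'}$.

The functor $V\mapsto N_V$ is exact after inverting $p$, and also after tensoring with $\mathcal E_{\mathcal O'}$. It is therefore exact away from the closed points of $\operatorname{Spec}S_{\mathcal O'}$, and defines a $G$-torsor there. By (T) this torsor extends over the closed points. By Lang's theorem and Hensel's lemma it is trivial.

Sections of a vector bundle extend uniquely over the closed points. So a trivialization gives isomorphisms
$$V\otimes S_{\mathcal O'}\cong N_V\subset V\otimes\mathcal E^{\rm ur}_{\mathcal O'},$$
functorial in $V$ and compatible with tensor products. These come from an element $U\in G(\mathcal E^{\rm ur}_{\mathcal O'})$. Testing on a faithful $V$ shows that $(\rho,U)$ is a Wach pair.

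It remains to compute the type. Fix $V$, put $N=N_V[1/p]$, and let $N'\subset N[1/q]$ be the $S[1/p]$-span of $\varphi(N)$. Filter $N'/qN'$ by the images of $N'\cap q^iN$. In the factor $\sigma$, the jumps are the exponents of the elementary divisors of $C_\sigma$ on $V\otimes L'[[q]]$.

By (1), $\varphi$ induces a bijection $N/uN\to N'/qN'$. It sends the $\sigma$-eigenspace to the factor $\sigma$, and it sends the Hodge filtration into the filtration just defined.

The determinant of $\varphi$ in an $S$-basis of $N_V$ is a unit times $q^m$, for some $m$. Counted with $K$-dimensions, the jumps on $N'/qN'$ sum to $m$. So do the Hodge jumps, since weak admissibility and $q\equiv p\pmod u$ give $t_H=t_N=m$. The two filtrations therefore correspond exactly.

A dominant cocharacter is determined by its weights on all $V$. The last assertion now follows from the Cartan decomposition. ∎

## 3. The normal form

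Call a Wach pair over $A$ *standard* if $C=aq^\mu$ with $a\in G(W\otimes A)$.

**Lemma 4.**

*(a) If $I$ lies in the Jacobson radical of $S_A$ or $\widehat S$, then $q^\mu\mathcal K(q^hI)q^{-\mu}\subset\mathcal K(I)$.*

*(b) The map $\Phi(Y)=q^\mu\varphi(Y)q^{-\mu}$ sends $\mathcal K$ to itself. If $X,X'\in G(S_A)$ are congruent modulo $u$, there is a unique $Y\in\mathcal K$ with*
$$Xq^\mu\varphi(Y)=YX'q^\mu .$$

*Proof.* (a) Work in the factor $\sigma$. An element of $\mathcal K(q^hI)$ lies in the big cell. So it is a product of a torus element congruent to $1$ modulo $q^hI$ and root group elements with coordinates in $q^hI$. Conjugation fixes the torus element and multiplies the $\alpha$-coordinate by $q^{\langle\mu_\sigma,\alpha\rangle}$. This exponent is at least $-h$.

(b) Put $I_n=u\,(p,q)^nS_A$. Since $h\le p-2$, (1) gives $\varphi(I_n)\subset q^hI_{n+1}$. By (a), the homomorphism $\Phi$ sends $\mathcal K(I_n)$ into $\mathcal K(I_{n+1})$. These subgroups are normal in $G(S_A)$. Thus $Y\mapsto X\Phi(Y)X'^{-1}$ is a contraction of $\mathcal K=\varprojlim\mathcal K/\mathcal K(I_n)$, and has a unique fixed point. ∎

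**Corollary 5.**

*(a) For every $a\in G(W\otimes A)$, standard pairs with $C=aq^\mu$ exist and form one $G(A)$-orbit.*

*(b) If $(\rho,U)$ is a Wach pair with $C=Xq^\mu$ and $X\in G(S_A)$, there is a unique $Y\in\mathcal K$ such that $(\rho,UY)$ is standard.*

*Proof.* (a) Apply Lemma 4(b) with $X=a$ and $X'=a(\gamma(q)/q)^\mu$, which are congruent modulo $u$ by (2). It gives a unique $B\in\mathcal K$ satisfying (3). Now apply Lemma 2.

(b) The new Frobenius matrix is $Y^{-1}X\Phi(Y)\,q^\mu$. Its first factor is congruent to $X$ modulo $u$, so it is constant exactly when it equals $X|_{u=0}$. Apply Lemma 4(b) with $X'=X|_{u=0}$. ∎

**Proposition 6.** *A representation $\rho:\Gamma_K\to G(\mathcal O')$ is crystalline of type $\mu$ if and only if it belongs to a standard pair.*

*Proof.* Proposition 3 gives the "if" direction. For the converse, it gives a Wach pair $(\rho,U)$ with $C=k_1q^\mu k_2$ and $k_1,k_2\in G(\widehat S)$.

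By (1), $\varphi(B)\equiv1\pmod{q^{p-1}}$. So (3) and Lemma 4(a) give
$$\gamma(C)C^{-1}=B^{-1}\cdot C\varphi(B)C^{-1}\in G(\widehat S).\tag{4}$$

Work in one factor $L'[[q]]$ of $\widehat S$, and fix a faithful representation $V$ of $G_{L'}$. Let $\gamma$ act on $V((q))=V\otimes L'((q))$ through the second factor.

*A $\gamma$-stable $L'[[q]]$-lattice in $V((q))$ is determined by the leading terms of its elements.* Indeed, by (2), $\gamma$ acts on $qL'[[q]]/(q^n)$ with the distinct eigenvalues $(1+p)^i$, $1\le i<n$. So there is a uniformizer $t\equiv q\pmod{q^2}$ with $\gamma(t)=(1+p)t$. On $t^{-n}V[[t]]/t^nV[[t]]$, the operator $\gamma$ is then diagonalizable with eigenspaces $t^iV$. A $\gamma$-stable lattice is therefore graded for the $t$-degree, and its graded pieces are its spaces of leading terms.

Let $k\in G(L')$ be the value of $k_2$ at $q=0$, and consider the lattices
$$\Lambda=C^{-1}V[[q]]=k_2^{-1}q^{-\mu}V[[q]],\qquad \Lambda'=k^{-1}q^{-\mu}V[[q]].$$
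The first is $\gamma$-stable by (4). The second is $\gamma$-stable because $\gamma(q)/q$ is a unit. They have the same leading terms, since $\Lambda'=k^{-1}k_2\Lambda$ and $k^{-1}k_2\equiv1\pmod q$. Hence $\Lambda=\Lambda'$.

By the Iwasawa decomposition, $k=bg$ with $b\in P_\sigma(L')$ and $g\in G(\mathcal O')$. Since $q^\mu bq^{-\mu}\in G(L'[q])$, we get $\Lambda=g^{-1}q^{-\mu}V[[q]]$. So $X=Cg^{-1}q^{-\mu}$ stabilizes $V[[q]]$, and
$$X\in G(L'[[q]])\cap G\big(\mathcal O'[[q]][1/q]\big)=G(\mathcal O'[[q]]).$$

Collecting the factors, $C=Xq^\mu g$ with $X\in G(S_{\mathcal O'})$ and $g\in G(W\otimes\mathcal O')$. Replacing $U$ by $U\varphi^{-1}(g^{-1})$ puts $C$ in $G(S_{\mathcal O'})q^\mu$. Now apply Corollary 5(b). ∎

## 4. A smooth quotient of $R^\mu$

Suppose that $(\bar\rho,\bar U)$ is a standard pair over $\mathbf F$, with Frobenius matrix $\bar C=\bar a u^\mu$. Let $Q$ be the completed local ring of $\big(\prod_\sigma G\big)\times G$ at $(\bar a,1)$. It is a power series ring over $\mathcal O$ in $(f+1)\dim G$ variables.

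*The ring $Q$ represents standard pairs lifting $(\bar\rho,\bar U)$.* To see this, apply Corollary 5(a) to the universal lift of $\bar a$, over the completed local ring of $\prod_\sigma G$. Choose a standard pair in the resulting orbit that lifts $(\bar\rho,\bar U)$, which is possible since $G$ is smooth. By the same corollary, any standard lift over any $A$ is obtained uniquely by specializing this pair and then acting by an element $g\in G(A)$ with $g\equiv1\pmod{\mathfrak m}$.

Forgetting $U$ gives a map $R^\square\to Q$. Let $R_{\bar U}$ be its image.

**Proposition 7.** *The ring $R_{\bar U}$ is a quotient of $R^\mu$ and is isomorphic to $\mathcal O[[t_1,\dots,t_d]]$. The inclusion $R_{\bar U}\subset Q$ has an $\mathcal O$-algebra retraction.*

*Proof.* By Proposition 6, every $\mathcal O$-point of $Q$ gives a crystalline lift of type $\mu$. A power series vanishing at all $\mathcal O$-points is zero, so $R^\square\to Q$ factors through $R^\mu$. Thus $R_{\bar U}$ is a domain of dimension at most $d+1$, by (R).

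Next we bound the kernel of the induced map on $\mathbf F[\epsilon]$-points, where $\epsilon^2=0$. An element of the kernel is a standard pair $(\bar\rho,\bar U(1+\epsilon Y))$ with $Y\in\mathfrak g\otimes_{\mathcal O}\mathcal E_{\mathbf F}$. Its Frobenius matrix is $(1+\epsilon Z)\bar C$, where
$$Z=\mathrm{Ad}(\bar C)\varphi(Y)-Y.$$
Since the pair is standard, $Z$ is constant in $u$.

Let $v$ denote the least $u$-adic valuation of a coordinate, over all factors. For $Y\ne0$,
$$p\,v(Y)-h\ \le\ v\big(\mathrm{Ad}(\bar C)\varphi(Y)\big)\ \le\ p\,v(Y)+h.$$
Recall that $h<p-1$. If $v(Y)<0$, then $v(Z)<0$. If $0<v(Y)<\infty$, then $v(Z)=v(Y)$. Both are impossible for constant $Z$. So on the vector space of all $Y$ for which $Z$ is constant, evaluation at $u=0$ is defined and injective.

Moreover $\mathrm{Ad}(u^\mu)\varphi(Y)=\mathrm{Ad}(\bar a)^{-1}(Y+Z)$ is integral, which forces $\varphi(Y(0))\in\operatorname{Lie}P_{\mathbf F}$. The kernel therefore has dimension at most $\dim P$, and the tangent map has rank at least
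$$(f+1)\dim G-\dim P=d.$$

Hence there are elements $t_1,\dots,t_d$ of the maximal ideal of $R_{\bar U}$ that form part of a coordinate system of $Q$ over $\mathcal O$. Setting the other coordinates to zero gives a surjective composite
$$R_{\bar U}\hookrightarrow Q\to\mathcal O[[t_1,\dots,t_d]].$$
Its source is a domain of dimension at most $d+1$, so it is an isomorphism. ∎

## 5. Proof of Theorem 1

Hypotheses (i) and (ii) are needed, beyond $h\le p-2$, only for the following lemma.

**Lemma 8.** *Assume (i) or (ii). Let $C,C'\in G(S_{\mathbf F'})u^\mu$ and $Y\in G(\mathcal E_{\mathbf F'})$ satisfy $C'=Y^{-1}C\varphi(Y)$. Then $Y\in G(S_{\mathbf F'})$.*

*Proof.* By the Cartan decomposition, $Y\in G(S_{\mathbf F'})u^\lambda G(S_{\mathbf F'})$ for some $\lambda=(\lambda_\sigma)$. We must show that $\lambda=0$. The Cartan type of $\varphi(Y)$ is $p\lambda$, with its $f$ components cyclically permuted.

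Apply $\kappa$ to each component of $\varphi(Y)=C^{-1}YC'$. The contributions of $C$ and $C'$ cancel. Going once around the cycle gives
$$(p^f-1)[\lambda_\sigma]=0\quad\text{in }\pi_1(G).\tag{5}$$

The order of the pole of $\mathrm{Ad}(Y)$ on $\mathfrak g\otimes S_{\mathbf F'}$ is $h_\lambda$, and pole orders are subadditive. So the same equation gives $p\,h_\lambda\le h_\lambda+2h$, that is,
$$h_\lambda\le 2h/(p-1).\tag{6}$$

In case (ii), (6) shows that $\lambda_\sigma$ is orthogonal to all roots. By (5) it lies in the rational span of the coroots. Hence it is zero.

In case (i), (6) gives $h_\lambda\le1$, and (5) puts $\lambda_\sigma$ in the coroot lattice. Suppose $\lambda_\sigma\neq0$, and write it as a sum of coroots $\alpha_1^\vee+\dots+\alpha_r^\vee$ with $r$ minimal. Each $\langle\alpha_i^\vee,\alpha_1\rangle$ is nonnegative, since otherwise $\alpha_1^\vee+\alpha_i^\vee$ would be a coroot or zero. So $\langle\lambda_\sigma,\alpha_1\rangle\ge2$, a contradiction. ∎

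*Proof of Theorem 1.* By (R), the conclusion is equivalent to the special fibre of $R^\mu$ having tangent space of dimension $d$. This is unaffected by enlarging $\mathcal O$, so we may assume that $R^\mu$ has an $\mathcal O$-point. Applying Proposition 6 to that point and reducing gives a standard pair $(\bar\rho,\bar U)$, with matrix $\bar a u^\mu$.

We claim that every crystalline lift $\rho$ of type $\mu$, over any $\mathcal O'$, belongs to a standard pair lifting $(\bar\rho,\bar U)$. Granting this, every $\mathcal O'$-point of $R^\mu$ factors through $R_{\bar U}$. Then $R^\mu=R_{\bar U}$ by (R), and Proposition 7 proves the theorem.

By Proposition 6, $\rho$ belongs to some standard pair $(\rho,U')$, with matrix $a'q^\mu$. Write $\bar U=\bar U'\bar Y$ with $\bar Y\in G(\mathcal E_{\mathbf F'})$. By Lemma 8, $\bar Y\in G(S_{\mathbf F'})$. So $\bar Y=\bar y\bar Y_1$ with $\bar y\in G(W\otimes\mathbf F')$ and $\bar Y_1\in\mathcal K$.

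Comparing Frobenius matrices gives
$$u^\mu\varphi(\bar y)u^{-\mu}=(\bar a')^{-1}\,\bar Y\,\bar a\,\Phi(\bar Y_1)^{-1}\in G(S_{\mathbf F'}).$$
Hence $\varphi(\bar y)\in P(\mathbf F')$. Since $P$ is smooth, $\bar y$ lifts to $y\in G(W\otimes\mathcal O')$ with $\varphi(y)\in P(\mathcal O')$. The Wach pair $(\rho,U'y)$ has Frobenius matrix
$$y^{-1}a'\,\big(q^\mu\varphi(y)q^{-\mu}\big)\,q^\mu\in G(S_{\mathcal O'})\,q^\mu .$$

By Corollary 5(b), there is $Y_1\in\mathcal K$ such that $(\rho,U'yY_1)$ is standard. By the uniqueness in that corollary over $\mathbf F'$, the element $Y_1$ reduces to $\bar Y_1$. So $U'yY_1$ lifts $\bar U$, which proves the claim. ∎

## 6. The bound $h<p-1$ alone is not enough

Booher and Levin expected smoothness to fail in the following example [BL, §§1.1 and 6.2]. Our description shows that it does.

Take $K=\mathbf Q_p$, $G=\mathrm{PGL}_2$, $m=(p-1)/2$ and $\mu(t)=\mathrm{diag}(t^m,1)$. Then
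$$\rho=\mathrm{diag}(\chi^{-m},1),\qquad U=\mathrm{diag}(x^m,1)$$
form a standard pair. Let $s$ be the nontrivial permutation matrix. Since $\chi^{2m}\equiv1\pmod p$, the representation $s\rho s^{-1}$ also lifts $\bar\rho$.

Suppose that $R^\mu$ is a domain. Then $R^\mu=R_{\bar U}$, by dimension. By the retraction in Proposition 7, $s\rho s^{-1}$ belongs to a standard pair $(s\rho s^{-1},U')$ with $U'$ lifting $\bar U$.

The pair $(s\rho s^{-1},sU)$ is also standard. Uniqueness of Wach lattices gives $U'^{-1}sU\in G(S_{\mathcal O})$. But this element reduces to
$$\bar U^{-1}s\bar U=\mathrm{diag}(1,u)\,s\notin G(S_{\mathbf F}),$$
a contradiction. So $R^\mu$ is not a domain, and in particular it is not formally smooth.
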